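\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Nakai}{\textbf{Nakai Conjecture}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
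\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\mathfrak p}

\title[Nakai conjecture for rational singularities]{Nakai conjecture for rational singularities in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakai conjectured that a variety is smooth if its differential operators are generated by derivations. We prove that a normal complex variety with this property has locally free tangent sheaf in codimension two. If its singularities are rational, we prove that it is smooth in codimension three. The dimension is arbitrary, and the singularities need not be isolated, weighted homogeneous, or complete intersections. In particular, the Nakai Conjecture holds for all threefolds with rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are irreducible and defined over $\C$. For an affine variety $X=\Spec A$, let $\Diff(A)$ be the ring of differential operators, and let
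\[
 \Delta(A)\subseteq\Diff(A)
\]
be the subring generated by $A$ and the module $T=\Der_\C(A)$ of first order derivations. The two rings coincide when $X$ is smooth \cite{EGA}. The converse is attributed to Nakai in \cite{MV}.

\begin{Nakai}
If $\Delta(A)=\Diff(A)$, then $A$ is regular.
\end{Nakai}

Some authors assume generation order by order. That hypothesis is stronger, so our results apply to it as well.

The conjecture was proved for irreducible curves by Mount and Villamayor \cite{MV}, for invariant rings of finite groups by Ishibashi \cite{Ish}, and for varieties with smooth normalization by Traves \cite{Tra}. It also holds when $A$ is a simple $\Diff(A)$-module, because $\Delta(A)$ preserves the ideal of the singular locus; see \cite{LS,BJNB}. This argument does not cover rational singularities: Mallory showed that simplicity fails for the cone over a smooth cubic surface \cite{Mal}. Singh \cite{Singh} began the study of hypersurfaces through second order operators, and Yau, Zhu and Zuo \cite{YZZ} recently settled the case of isolated weighted homogeneous hypersurface singularities. Their construction starts from an Euler field and the Hessian of the defining equation.

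Becker \cite{Becker} and Rego \cite{Rego} showed that the Nakai Conjecture implies the Zariski--Lipman Conjecture, since $\Delta(A)=\Diff(A)$ whenever $T$ is locally free. A recent preprint \cite{OAI} constructs a singular normal surface with free tangent sheaf. Granting this construction, which we do not use, both conjectures need a hypothesis on the singularities. The Zariski--Lipman Conjecture is known for klt singularities \cite{GKKP}, and hence for rational ones. Our aim is to prove the corresponding statement for differential operators up to codimension three.

\begin{Main}
Let $X=\Spec A$ be a normal variety of any dimension. Assume that $\Delta(A)=\Diff(A)$, or only that $\Diff(A)$ is finitely generated as a right $\Delta(A)$-module.
\begin{enumerate}
\item The tangent sheaf of $X$ is locally free outside a closed subset of codimension at least three.
\item If $X$ has rational singularities, then $X$ is smooth outside a closed subset of codimension at least four.
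\end{enumerate}
Consequently, the Nakai Conjecture holds for every threefold with rational singularities, and in particular for every terminal, canonical or klt threefold.
\end{Main}

In higher dimension this is not a formal consequence of a statement about surfaces or threefolds. The transversal singularities along a component of $\Sing X$ may have moduli. In that case $X$ is not locally a product, and the hypothesis need not pass to a transversal slice. We do not settle the case where $\Sing X$ has codimension at least four; Remark~\ref{rem:limit} identifies the step that is missing there.

\subsection{Proof idea and organization}
No individual operator is written down. We turn the hypothesis into a statement about vector fields, and refute that statement by a residue.

\emph{Bound the number of vector fields.}
Let $n=\dim X$, and let $Z$ be a codimension $d$ component of the locus where $T$ is not free. Section~\ref{sec:count} counts operators with poles on the blow-up of the module $T$. Under our hypothesis, the count shows that $n+d-2$ vector fields span the tangent sheaf off $Z$, near the generic point of $Z$. This proves (1). The link between maximal growth and maximal analytic spread is familiar from the theory of multiplicities of modules \cite{UV}. The additional point here is to lift symbols to operators.

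\emph{Use the Lie bracket.}
For $d=3$, the relations among these $n+1$ fields form a line bundle $K$. In Section~\ref{sec:bracket} we lift the Lie bracket to the free module on the fields, as is done for singular foliations in \cite{LLS}. Since $K$ has rank one, this gives a connection on $K$ for which the extension class $\xi$ of the presentation is closed.

\emph{Remove the poles, and then the residues.}
Sections~\ref{sec:poles} and~\ref{sec:residues} take place on a resolution of a transversal threefold. Closedness forces $\xi$ to have logarithmic poles and no residues. The same is then true of $dh/h$ for a suitable function $h$ vanishing on $Z$, which is absurd. The tools come from the theory of extension of differential forms: the use of the de Rham differential follows \cite{vSS}, the use of Bogomolov--Sommese vanishing follows \cite{GKK}, and the residue homotopy is that of \cite[\S2]{EV}.

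Section~\ref{sec:main} assembles the proof and gives examples.

\subsection{Conventions and quoted results}
We identify $T$ with the tangent sheaf; it is reflexive of rank $n$. A variety $V$ has rational singularities if it is normal and $R^q\pi_*\cO_Y=0$ for $q>0$, where $\pi:Y\to V$ is a resolution. Then $V$ is Cohen--Macaulay and $\pi_*\omega_Y=\omega_V$. General hyperplane sections of $V$ again have rational singularities, klt singularities are rational, and rational Gorenstein singularities are canonical; see \cite[Chapter~5]{KM}. We also use the following results. In the first two, $S$ is a smooth projective surface and $B$ is a reduced simple normal crossing divisor on $S$.

\begin{itemize}
\item \emph{Kawamata--Viehweg vanishing} \cite{KM}. Suppose that $\cL^{-1}$ is a line bundle numerically equivalent to an ample $\mathbb R$-divisor plus a divisor supported on $B$ with coefficients in $[0,1)$. Then $H^0(S,\cL)=H^1(S,\cL)=0$.
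\item \emph{Bogomolov--Sommese vanishing} \cite[Corollary~6.9]{EV}. If $\cL^{-1}$ is a big line bundle, then $H^0(S,\Omega^1_S(\log B)\otimes\cL)=0$.
\item \emph{Negativity lemma} \cite[Lemma~3.39]{KM}. Let $\pi$ be a resolution of a normal variety, and let $D$ be an exceptional $\mathbb Q$-divisor with $-D$ $\pi$-nef. Then $D\ge0$, and every fibre of $\pi$ is contained in, or disjoint from, the support of $D$.
\item \emph{Seidenberg's theorem} \cite{Sei}. Every derivation of $A$ preserves the prime ideal of each component of $\Sing X$.
\item \emph{The klt case of Zariski--Lipman} \cite[Theorem~6.1]{GKKP}. A klt variety with locally free tangent sheaf is smooth.
\end{itemize}

\section{From differential operators to few vector fields}\label{sec:count}

This is the only section in which operators of higher order appear. Its result holds in every codimension and needs no assumption beyond normality.

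\begin{theorem}\label{thm:count}
Let $X=\Spec A$ be normal of dimension $n$, and assume that $\Diff(A)$ is a finitely generated right $\Delta(A)$-module. Let $\p$ be a minimal prime of the locus where $T$ is not free, and put $d=\operatorname{ht}\p$. Then there are $n+d-2$ derivations of $A$ that generate $T$ on $\Spec A_\p\setminus\{\p\}$.
\end{theorem}

Normality gives $d\ge2$. In this section we write $U_\p=\Spec A_\p\setminus\{\p\}$. The sheaf $T$ is locally free on $U_\p$, and $H^0(U_\p,\cO)=A_\p$.

\subsection{Operators on the blow-up of the derivation module}
Generators $u_1,\ldots,u_e$ of $T$ define a morphism from $U_\p$ to the Grassmannian of rank $n$ quotients of $\C^e$. Let $P$ be the closure of its graph. The morphism $P\to\Spec A_\p$ is projective and is an isomorphism over $U_\p$. Its closed fibre has dimension at most $d-1$. The universal quotient bundle $F$ is the $\cO_P$-submodule of $\Der_\C(\C(X))$ generated by $T$.

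\begin{lemma}\label{lem:lift}
Every $v\in T$ preserves $\cO_P$. Hence $F$ is closed under the Lie bracket.
\end{lemma}

\begin{proof}
On the chart where $u_1,\ldots,u_n$ is a basis of $F$, write $u_j=\sum_{i\le n}a_{ij}u_i$. The coordinate ring of this chart is $A'=A_\p[a_{ij}]$. We have
\[
 \sum_{i\le n}v(a_{ij})u_i=[v,u_j]-\sum_{i\le n}a_{ij}[v,u_i]\in A'T=\bigoplus_{i\le n}A'u_i,
\]
so $v(a_{ij})\in A'$. The other charts are treated in the same way.
\end{proof}

Let $\cU$ be the sheaf of subrings of $\Diff(\C(X))$ generated by $\cO_P$ and $F$, and let $\cU^m$ be its subsheaf of operators of order at most $m$. By Lemma~\ref{lem:lift}, the ordered monomials in a local basis of $F$ span $\cU$ as a left $\cO_P$-module. They are independent because their symbols are. Thus $\cU^m$ is locally free, and
\begin{equation}\label{eq:pbw}
 \cU^m/\cU^{m-1}=\Sym^mF .
\end{equation}
To allow poles along the closed fibre, put
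\[
 \cM_k=\{g\in\C(X):g\,\p^k\cO_P\subseteq\cO_P\}.
\]
This is a coherent sheaf on $P$, and $\cM_k\otimes\cU$ is the sheaf of operators whose coefficients in the ordered monomials lie in $\cM_k$.

The next lemma translates the hypothesis of Theorem~\ref{thm:count} into a bound on these poles.

\begin{lemma}\label{lem:bounded}
There is an integer $k$ such that
\[
 H^0(P,\cM_k\otimes\cU^m)=H^0(P,\cM_{k+1}\otimes\cU^m)\qquad\text{for all }m.
\]
\end{lemma}

\begin{proof}
Every element of $\Diff(A)$ is a section of $\cU$ over $U_\p$. Indeed, its coefficients in the ordered monomials are regular at the smooth points, hence everywhere on $U_\p$ by normality. So a finite set of generators of the right $\Delta(A)$-module $\Diff(A)$ lies in $H^0(P,\cM_k\otimes\cU)$ for some $k$. Since $\Delta(A)\subseteq H^0(P,\cU)$, we obtain
\[
 \Diff(A_\p)=A_\p\Diff(A)\subseteq H^0(P,\cM_k\otimes\cU).
\]
A section of $\cM_{k+1}\otimes\cU^m$ preserves $H^0(U_\p,\cO)=A_\p$. It therefore belongs to $\Diff(A_\p)$, and the assertion follows.
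\end{proof}

\subsection{The growth estimate}
We now compare the number of symbols with a pole to the number of obstructions to lifting them. Lengths of cohomology modules over $A_\p$ are denoted by $h^q$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\mathcal R=\Sym(T_\p)/\text{torsion}$ be the Rees algebra of $T_\p$, and put $\ell=\dim\mathcal R/\p\mathcal R$. There is a proper surjective morphism
\[
 f:\widetilde P=\Spec_P\Sym F\longrightarrow\Spec\mathcal R,
\]
which is an isomorphism over $U_\p$. The fibre of $\widetilde P$ over $\p$ has dimension at most $n+d-1$. Hence $\ell\le n+d-1$, and the closed set $W\subset\Spec\mathcal R$ over which $f$ has fibres of positive dimension satisfies $\dim W\le n+d-2$.

Let $\mathcal G$ be a coherent sheaf on $P$, with pullback $\widetilde{\mathcal G}$ to $\widetilde P$. The sheaf $R^qf_*\widetilde{\mathcal G}$ corresponds to the finitely generated graded $\mathcal R$-module $\bigoplus_jH^q(P,\mathcal G\otimes\Sym^jF)$. For $q=1$ it is supported on $W$. Its graded pieces then have finite length, and
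\begin{equation}\label{eq:h1}
 h^1(\mathcal G\otimes\Sym^jF)=O(j^{\,n+d-3}).
\end{equation}

Suppose that $\ell=n+d-1$. Then the closed fibre of $P$ has a component $C$ of dimension $d-1$ such that $\Phi=f(\widetilde P|_C)$ has dimension $n+d-1$. Take $k$ as in Lemma~\ref{lem:bounded}, and set $\cN=\cM_{k+1}/\cM_k$. This sheaf is killed by $\p$. It is nonzero at the generic point of $C$: otherwise the stalks of $\cM_k,\cM_{k+1},\ldots$ at that point would all agree, whereas their union is $\C(X)$. Since $f$ is finite over the generic point of $\Phi$, the support of $f_*\widetilde\cN$ contains $\Phi$. Thus, for some $\gamma>0$,
\begin{equation}\label{eq:h0}
 h^0(\cN\otimes\Sym^jF)\ge\gamma j^{\,n+d-2}\qquad(j\gg0).
\end{equation}

In short exact sequences, $h^0-h^1$ is superadditive and $h^1$ is subadditive. Summing \eqref{eq:h1} and \eqref{eq:h0} along the filtration \eqref{eq:pbw} gives, for some $\gamma'>0$ and all large $m$,
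\[
 h^0(\cN\otimes\cU^m)\ge\gamma'm^{\,n+d-1},
 \qquad
 h^1(\cM_k\otimes\cU^m)=O(m^{\,n+d-2}).
\]
But Lemma~\ref{lem:bounded} says that the connecting map
$H^0(\cN\otimes\cU^m)\to H^1(\cM_k\otimes\cU^m)$ is injective. This contradiction shows that $\ell\le N:=n+d-2$.

The residue field of $A_\p$ is infinite. Graded Noether normalization of $\mathcal R/\p\mathcal R$ and Nakayama's lemma therefore give $v_1,\ldots,v_N\in T$ such that $\mathcal R_j=\sum_av_a\mathcal R_{j-1}$ for $j\gg0$. At a point of $U_\p$, the fibre of $\mathcal R$ is the symmetric algebra of the fibre of $T$. The linear forms $v_a$ generate all its pieces of high degree, so they span that fibre of $T$.
\end{proof}

\section{The bracket and a closed extension class}\label{sec:bracket}

Theorem~\ref{thm:count} reduces the case of codimension three to the following statement. Its proof occupies Sections~\ref{sec:bracket}--\ref{sec:residues}.

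\begin{theorem}\label{thm:fields}
Let $X$ be an $n$-dimensional affine variety with rational singularities. Assume that $Z=\Sing X$ is nonempty and irreducible of codimension three. Then the tangent bundle of $U=X\setminus Z$ cannot be generated by $n+1$ global sections.
\end{theorem}

Assume to the contrary that $v_1,\ldots,v_N$ generate $T_U$, where $N=n+1$. By normality they are derivations of $A=\cO(X)$. We have an exact sequence
\begin{equation}\label{eq:presentation}
 0\longrightarrow K\longrightarrow\cO_U^N\xrightarrow{\ \rho\ }T_U\longrightarrow0,
 \qquad\rho(e_a)=v_a .
\end{equation}
Taking determinants gives $K\cong\omega_U$. Let $s_a\in H^0(U,K^{-1})$ be the $a$th coordinate of the inclusion of $K$. The open sets $U_a=\{s_a\ne0\}$ cover $U$. On $U_a$ there is a unique splitting $\sigma_a$ of $\rho$ whose $a$th coordinate is zero. Its coordinates are $1$-forms $\theta_a^1,\ldots,\theta_a^N$. The extension class of \eqref{eq:presentation} is represented by the $K$-valued $1$-forms $\xi_{ab}=\sigma_b-\sigma_a$. By construction,
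\begin{equation}\label{eq:theta}
 \theta_b^c-\theta_a^c=s_c\,\xi_{ab},\qquad
 \theta_a^a=0,\qquad
 dh=\sum_cv_c(h)\,\theta_a^c\quad(h\in A).
\end{equation}

The next proposition records what the Lie bracket adds to these identities.

\begin{proposition}\label{prop:closed}
There are a connection $\nabla$ on $K$, not necessarily flat, and forms $R_a\in H^0(U_a,\Omega^2_U\otimes K)$ such that
\begin{equation}\label{eq:closed}
 \nabla\xi_{ab}=R_b-R_a .
\end{equation}
Moreover, each $3$-form $s_a\nabla R_a$ extends regularly from $U_a$ to $U$.
\end{proposition}

\begin{proof}
The module $\omega_X$ is maximal Cohen--Macaulay and $Z$ has codimension three. Hence
\[
 H^1(U,K)=H^2_Z(X,\omega_X)=0,
\]
and $\rho$ is surjective on global sections. Choose $c_{ab}=-c_{ba}\in A^N$ with $\rho(c_{ab})=[v_a,v_b]$. Define a skew-symmetric bracket on $\cO_U^N$ by
\[
 [fe_a,ge_b]=fg\,c_{ab}+f\,v_a(g)\,e_b-g\,v_b(f)\,e_a .
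\]
It satisfies the Leibniz rule, and $\rho[p,q]=[\rho p,\rho q]$. We do not need the Jacobi identity.

If $\kappa$ is a local section of $K$, then $[p,\kappa]$ lies in $K$ and is $\cO_U$-linear in $p$. In particular, the bracket on $K$ is $\cO_U$-bilinear and skew-symmetric. It is therefore zero, since $K$ has rank one. Thus
\[
 \nabla_{\rho(p)}\kappa=[p,\kappa]
\]
is a well-defined connection on $K$. Put
\[
 R_a(v,v')=[\sigma_av,\sigma_av']-\sigma_a[v,v'] .
\]
This expression is $\cO_U$-bilinear and takes values in $K$. Substituting $\sigma_b=\sigma_a+\xi_{ab}$ and using $[K,K]=0$, we find
\[
 (R_b-R_a)(v,v')=\nabla_v(\xi_{ab}v')-\nabla_{v'}(\xi_{ab}v)-\xi_{ab}[v,v'],
\]
which is \eqref{eq:closed}.

Let $w\in H^0(U,\Omega^2_U)$ be the curvature of $\nabla$. Applying $\nabla$ to \eqref{eq:closed} gives $\nabla R_b-\nabla R_a=w\wedge\xi_{ab}$. By \eqref{eq:theta}, for fixed $c$ the forms
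\[
 s_c\nabla R_a-w\wedge\theta_a^c
\]
agree on overlaps. They define a $3$-form on $U$, and its restriction to $U_c$ is $s_c\nabla R_c$.
\end{proof}

\section{Closedness forces logarithmic poles}\label{sec:poles}

Vector fields do not restrict to a transversal slice, but the forms and the connection of Section~\ref{sec:bracket} do. In this section we pull them back to a resolution of a slice and bound their poles.

\subsection{A resolved transversal threefold}
Cut $X$ by $n-3$ general hyperplanes, and choose a point $x$ of $Z$ on the section. After shrinking the section, we obtain an affine threefold $V$ with rational singularities such that $V\cap Z=\{x\}$ and $V^\circ=V\setminus\{x\}$ is smooth. By Hironaka's theorems, a sequence of blow-ups with centres over $x$ gives a resolution $\pi:Y\to V$ with the following two properties.
\begin{itemize}
\item The reduced fibre $E=\sum_iE_i$ over $x$ is a simple normal crossing divisor. It is connected, and its components are smooth projective surfaces.
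\item The map $(s_1:\cdots:s_N)$ extends from $V^\circ$ to a morphism $\varphi:Y\to\mathbb P^{N-1}$.
\end{itemize}
Extend $K|_{V^\circ}$ to $Y$ as $\varphi^*\cO(-1)$, and denote this extension by $K$ from now on. The sections $s_a$ generate $K^{-1}$, so the open sets $Y_a=\{s_a\ne0\}$ cover $Y$. We pull back $\nabla,\theta_a^c,\xi_{ab}$ and $R_a$ without changing the notation. They may have poles along $E$, and \eqref{eq:theta} and \eqref{eq:closed} continue to hold.

Since $V$ has rational singularities, every $3$-form on $V^\circ$ is regular on $Y$. The last assertion of Proposition~\ref{prop:closed} thus gives
\begin{equation}\label{eq:dR}
 \nabla R_a\in H^0\bigl(Y_a,\Omega^3_Y\otimes K\bigr)
 =H^0\bigl(Y_a,\Omega^3_Y(\log E)(-E)\otimes K\bigr).
\end{equation}

Finally, fix an $\mathbb R$-divisor $H=\sum_ih_iE_i$ with all $h_i>0$ such that $-H$ is $\pi$-ample. Ampleness is an open condition, so we may take the $h_i$ linearly independent over $\mathbb Q$. This choice lets us treat one component of $E$ at a time.

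\subsection{Two tools on an exceptional surface}
The first tool is a vanishing statement.

\begin{lemma}\label{lem:vanishing}
Let $M$ be a line bundle on $Y$, and let $G$ be an $\mathbb R$-divisor supported on $E$ whose coefficient along $E_i$ is an integer. Assume that $-(c_1(M)+G)$ is ample on $E_i$, and put $\cL=M(\lfloor G\rfloor)|_{E_i}$. Then
\[
 H^1(E_i,\cL)=0,\qquad H^0\bigl(E_i,\Omega^1_Y(\log E)\otimes\cL\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Put $B=(E-E_i)|_{E_i}$. Numerically, $\cL^{-1}$ is the sum of the ample class $-(c_1(M)+G)$ and the restriction of the fractional part of $G$, which is supported on $B$. Kawamata--Viehweg vanishing gives $H^0(\cL)=H^1(\cL)=0$. The bundle $\cL^{-1}$ is big, so $H^0(\Omega^1_{E_i}(\log B)\otimes\cL)=0$ by Bogomolov--Sommese vanishing. The second assertion now follows from the residue sequence
\[
 0\longrightarrow\Omega^1_{E_i}(\log B)\longrightarrow\Omega^1_Y(\log E)|_{E_i}\longrightarrow\cO_{E_i}\longrightarrow0 .\qedhere
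\]
\end{proof}

The second tool is a homotopy formula. In local coordinates adapted to $E$, let $t$ be the equation of $E_i$. The fields $t\partial_t$ define a global section of $T_Y(-\log E)|_{E_i}$. Write $\iota$ for contraction with this section. Let $M$ be a line bundle with a connection $\nabla$ having logarithmic poles along $E$. Its residue along $E_i$ is a constant $r$, because $E_i$ is projective. The connection acts on $\Omega^\bullet_Y(\log E)\otimes M|_{E_i}$, and there
\begin{equation}\label{eq:cartan}
 \nabla\iota+\iota\nabla=r\cdot\mathrm{id}.
\end{equation}
To see this, write $\nabla=d+\alpha$ locally. The left side is the Lie derivative along $t\partial_t$ plus multiplication by $\alpha(t\partial_t)$. Modulo $t$, the first term vanishes on logarithmic forms and the second is $r$. Flatness is not used.

\subsection{Lowering the pole order}
For a real number $\mu\ge0$, put
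\[
 \Omega^p_\mu=\Omega^p_Y(\log E)(\lfloor\mu H\rfloor).
\]
These sheaves increase with $\mu$. They change only at the discrete set of numbers $\mu>0$ for which some $\mu h_i$ is an integer; we call these numbers \emph{jumps}. At a jump the index $i$ is unique, and for small $\varepsilon>0$ we have
\[
 \cQ^p_\mu:=\Omega^p_\mu/\Omega^p_{\mu-\varepsilon}=\Omega^p_\mu|_{E_i}.
\]
Since $K^{-1}$ is globally generated, Lemma~\ref{lem:vanishing} with $G=\mu H$ gives
\begin{equation}\label{eq:Qvanishing}
 H^0(\cQ^1_\mu)=0,\qquad H^0(\cQ^1_\mu\otimes K)=0,\qquad H^1(\cQ^0_\mu\otimes K)=0 .
\end{equation}

We apply this first to the connection. Numerical equivalence below is tested on the curves contained in $E$.

\begin{lemma}\label{lem:connection}
The connection $\nabla$ on $K$ has logarithmic poles along $E$. Write its residue along $E_i$ as $-d_i$, and put $D=\sum_id_iE_i$. Then $D$ is a $\mathbb Q$-divisor numerically equivalent to $K$, and either $D=0$ or all $d_i>0$.
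\end{lemma}

\begin{proof}
Let $\alpha_a$ be the connection form in the frame $s_a^{-1}$ on $Y_a$. The differences $\alpha_b-\alpha_a=d\log(s_a/s_b)$ are regular. Take the least $\mu\ge0$ such that all $\alpha_a$ are sections of $\Omega^1_\mu$. If $\mu>0$, their images glue to a nonzero section of $\cQ^1_\mu$, contrary to \eqref{eq:Qvanishing}. So $\nabla$ is logarithmic.

If $t_i$ are local equations of the $E_i$, the forms $\alpha_a+\sum_id_i\,d\log t_i$ are regular. Hence $c_1(K)=\sum_id_ic_1(E_i)$ in $H^1(Y,\Omega^1_Y)$. Pulling back to normalizations of curves gives $K\cdot C=D\cdot C$ for all curves $C\subset E$. The negativity lemma shows that the numerical classes of the $E_i$ are linearly independent, so the $d_i$ are rational. Since $-D$ is $\pi$-nef, the same lemma gives the last assertion.
\end{proof}

In the next proof and in Section~\ref{sec:residues}, we use the standard fact that a \v Cech $1$-cocycle whose class in sheaf cohomology is zero is a coboundary on the given cover.

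\begin{proposition}\label{prop:log}
The forms $\theta_a^c$ are sections of $\Omega^1_Y(\log E)$ on $Y_a$, and the forms $R_a$ are sections of $\Omega^2_Y(\log E)\otimes K$ on $Y_a$.
\end{proposition}

\begin{proof}
Let $\mu\ge0$ be least such that all $\theta_a^c$ lie in $\Omega^1_\mu$ and all $R_a$ lie in $\Omega^2_\mu\otimes K$. Then $\xi_{ab}=\theta_b^a/s_a$ lies in $\Omega^1_\mu\otimes K$. Suppose that $\mu>0$. It is a jump, say along $E_i$. Denote images in $\cQ^\bullet_\mu$ and $\cQ^\bullet_\mu\otimes K$ by a bar. On $K(\lfloor\mu H\rfloor)$, the connection has residue
\[
 r=-d_i-\mu h_i\ne0
\]
along $E_i$. Moreover, $\nabla\bar R_a=0$ by \eqref{eq:dR}.

The cocycle $\iota\bar\xi_{ab}$ takes values in $\cQ^0_\mu\otimes K$. By \eqref{eq:Qvanishing}, it has the form $\beta_b-\beta_a$. Equations \eqref{eq:cartan} and \eqref{eq:closed} then give
\[
 \bar\xi_{ab}=\eta_b-\eta_a,\qquad\eta_a=r^{-1}\bigl(\nabla\beta_a+\iota\bar R_a\bigr).
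\]
By \eqref{eq:theta}, for each $c$ the forms $\bar\theta_a^c-s_c\eta_a$ glue to a section of $\cQ^1_\mu$. This section is zero by \eqref{eq:Qvanishing}. Taking $c=a$ gives $\eta_a=0$. Consequently all $\bar\theta_a^c$ and all $\bar\xi_{ab}$ vanish.

Now \eqref{eq:closed} shows that the $\bar R_a$ glue to a global section $\bar R$ of $\cQ^2_\mu\otimes K$. We have $\iota\bar R\in H^0(\cQ^1_\mu\otimes K)=0$, and hence
\[
 r\bar R=\nabla\iota\bar R+\iota\nabla\bar R=0 .
\]
Thus all $\bar\theta_a^c$ and all $\bar R_a$ are zero, which contradicts the minimality of $\mu$.
\end{proof}

\section{The residue contradiction}\label{sec:residues}

It remains to treat the logarithmic level. A logarithmic $1$-form on a single component $E_i$ can have a nonzero residue, so here we work on the whole divisor $E$.

\begin{lemma}\label{lem:residue}
Every global section of $\Omega^1_Y(\log E)|_E$ has residue zero along each $E_i$.
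\end{lemma}

\begin{proof}
The residues are constants $b_i$. Choose local lifts $\tau_\alpha$ of the section to $\Omega^1_Y(\log E)$, and local equations $t_{i\alpha}$ of the $E_i$. The forms $\tau_\alpha-\sum_ib_i\,d\log t_{i\alpha}$ are regular. The differences $\tau_\beta-\tau_\alpha$ lie in $\Omega^1_Y(\log E)(-E)$, so they are regular and pull back to zero on every $E_i$. Therefore the cocycle $\sum_ib_i\,d\log(t_{i\alpha}/t_{i\beta})$ becomes a coboundary on the normalization of any curve $C\subset E$. This means that $\sum_ib_i\,E_i\cdot C=0$. The numerical classes of the $E_i$ are independent, so all $b_i$ vanish.
\end{proof}

The next proposition extends this conclusion to the forms $\theta_a^c$, although they are defined only on part of $E$.

\begin{proposition}\label{prop:residue}
For all $a$, $c$ and $i$, we have $\Res_{E_i}\theta_a^c=0$ on $E_i\cap Y_a$.
\end{proposition}

\begin{proof}
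If $D=0$, then $K$ is numerically trivial and $\varphi(E)$ is a point. Every $Y_a$ that meets $E$ then contains $E$, and Lemma~\ref{lem:residue} applies directly. By Lemma~\ref{lem:connection}, we may therefore assume that all $d_i>0$. Put
\[
 \cC^p=\Omega^p_Y(\log E)\otimes K|_E .
\]

\emph{Step 1: $(\cC^\bullet,\nabla)$ is a complex.}
The residues of $\nabla$ are constant, so its curvature $w$ is a regular $2$-form on $Y$. The fibres of $\pi$ have dimension at most two, so $H^2(E_i,\cO_{E_i})$ is a quotient of $R^2\pi_*\cO_Y=0$. By Serre duality, $w$ pulls back to zero on each $E_i$. This says that $w$ is a section of $\Omega^2_Y(\log E)(-E)$. Hence $\nabla^2=0$ on $\cC^\bullet$.

\emph{Step 2: $\cC^\bullet$ is exact, and $H^1(\cC^0)=0$.}
The numbers $h_i/d_i$ are distinct, because the $d_i$ are rational. Number the components so that these numbers increase. Filter $\cC^\bullet$ by the images of the sheaves $\Omega^\bullet_Y(\log E)\otimes K(-E_1-\cdots-E_{i-1})$. The graded pieces are the complexes
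\[
 \Omega^\bullet_Y(\log E)\otimes\cL_i,\qquad\cL_i=K(-E_1-\cdots-E_{i-1})|_{E_i}.
\]
On the $i$th piece, \eqref{eq:cartan} holds with $r=-d_i\ne0$. Each piece is thus exact, and so is $\cC^\bullet$.

For small $\varepsilon>0$, set $\lambda_i=\varepsilon h_i/d_i$ and $G_i=\varepsilon H-\lambda_iD$. The coefficient of $E_j$ in $G_i$ is $\varepsilon d_j(h_j/d_j-h_i/d_i)$. It is zero for $j=i$, and $\lfloor G_i\rfloor=-E_1-\cdots-E_{i-1}$. The class
\[
 -(c_1(K)+G_i)\equiv-(1-\lambda_i)D-\varepsilon H
\]
is ample on $E_i$. Lemma~\ref{lem:vanishing} gives $H^1(\cL_i)=0$ for every $i$, and therefore $H^1(\cC^0)=0$.

\emph{Step 3: the extension class vanishes on $E$.}
By Proposition~\ref{prop:log}, the forms $\theta_a^c$, $\xi_{ab}$ and $R_a$ have restrictions to $E$ as logarithmic forms. Denote these by a bar. Equation \eqref{eq:dR} gives $\nabla\bar R_a=0$. By exactness, after refining the cover we may write $\bar R_a=\nabla\zeta_a$ with $\zeta_a$ a section of $\cC^1$. By \eqref{eq:closed}, the cocycle $\bar\xi_{ab}-(\zeta_b-\zeta_a)$ takes values in
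\[
 \ker(\nabla:\cC^1\to\cC^2)\cong\cC^0 .
\]
Since $H^1(\cC^0)=0$, the class of $\bar\xi$ in $H^1(\cC^1)$ is zero.

On the original cover we can therefore write $\bar\xi_{ab}=\eta_b-\eta_a$. For each $c$, the forms $\bar\theta_a^c-s_c\eta_a$ glue to a section of $\Omega^1_Y(\log E)|_E$. Lemma~\ref{lem:residue} gives
\[
 \Res_{E_i}\theta_a^c=s_c\Res_{E_i}\eta_a .
\]
Taking $c=a$ shows that $\Res_{E_i}\eta_a=0$, and the proposition follows.
\end{proof}

We now exhibit a combination of the forms $\theta_a^c$ whose residue is not zero.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Let $I\subset A$ be the ideal of $Z$. Choose $h\in I$ whose pullback to $Y$ has the least possible order $m$ along $E_1$. Since $V\cap Z=\{x\}$, we have $0<m<\infty$. By Seidenberg's theorem $v_c(h)\in I$, so each $v_c(h)/h$ is regular at the generic point of $E_1$. Choose $a$ such that $Y_a$ contains that point. By \eqref{eq:theta},
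\[
 \frac{dh}{h}=\sum_c\frac{v_c(h)}{h}\,\theta_a^c .
\]
The left side has residue $m$ along $E_1$. The right side has residue zero by Propositions~\ref{prop:log} and~\ref{prop:residue}. This is the required contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Theorem~\ref{thm:count} bounds the number of vector fields from above, and Theorem~\ref{thm:fields} bounds it from below. It remains to compare the two bounds.

\begin{proof}[Proof of the Main Theorem]
(1) Since $X$ is normal, $T$ is free in codimension one. Suppose that the locus where $T$ is not free has a minimal prime $\p$ of height two. Theorem~\ref{thm:count} gives a map $A_\p^n\to T_\p$ that is surjective on the punctured spectrum. It is an isomorphism there, because both sides are locally free of rank $n$. Both modules are reflexive, so the map is an isomorphism. This contradicts the choice of $\p$.

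(2) Assume that $X$ has rational singularities. On the open set where $T$ is locally free, $\omega_X$ is invertible. There $X$ is canonical, and hence smooth by \cite[Theorem~6.1]{GKKP}. Thus $\Sing X$ is exactly the locus where $T$ is not free, and it has codimension at least three by (1).

Suppose that $\Sing X$ has a component $Z$ of codimension three. Theorem~\ref{thm:count} gives a map $A^{n+1}\to T$ whose cokernel has finite length at the generic point of $Z$. Replace $X$ by an affine neighbourhood of this point, so small that $\Sing X=Z$ and the cokernel is supported on $Z$. Then $n+1$ vector fields generate the tangent bundle of $X\setminus Z$, contrary to Theorem~\ref{thm:fields}.
\end{proof}

\subsection{Examples and the limit of the method}
The first example illustrates the range of the theorem. The second shows that Theorem~\ref{thm:fields} is special to the tangent bundle.

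\begin{example}
Let $g\in(x_1,\ldots,x_4)^5\,\C[x_1,\ldots,x_4,t]$ be any polynomial that is odd in $x=(x_1,\ldots,x_4)$, and consider
\[
 \widetilde X=\{x_1^3+x_2^3+x_3^3+x_4^3+t\,x_1x_2x_3+g(x,t)=0\}.
\]
Near a general point of the $t$-axis, the blow-up of the axis is a crepant resolution, so $\widetilde X$ has rational singularities there. The same holds for its quotient $X$ by $x\mapsto-x$. This involution changes the sign of the residue generator of $\omega_{\widetilde X}$. Hence $X$ is not Gorenstein along the image of the axis, and in particular it is not a complete intersection. The axis has codimension three. By the Main Theorem, the differential operators on any normal affine neighbourhood of its generic point in $X$ are not generated by derivations.
\end{example}

\begin{example}
Let $X\subset\C^4$ be a hypersurface with an isolated rational singularity, such as the quadric cone. The cotangent bundle of its smooth locus is generated by the $n+1=4$ forms $dx_i$, and it has trivial determinant. So Theorem~\ref{thm:fields} fails for the cotangent bundle. The proof distinguishes the two bundles through the bracket in Proposition~\ref{prop:closed}.
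\end{example}

\begin{remark}\label{rem:limit}
Along a component of codimension $d\ge4$, Theorem~\ref{thm:count} still gives a presentation of the form \eqref{eq:presentation}, now with $K$ of rank $d-2$. The bracket need not lift to the free module, and if it does, it need not vanish on $K$. Thus the proof of Proposition~\ref{prop:closed} does not apply. The Nakai Conjecture for all rational singularities would follow from the analogue of Theorem~\ref{thm:fields} for $n+d-2$ vector fields, which we have not proved.
\end{remark}

\end{document}
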